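\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\overline{\mu}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cin}{Cin}

\begin{document}

\begin{center}
\Large\textbf{Moments of integrated supOU processes: the full scaling function and exact asymptotics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract: } We determine how the absolute moments of an integrated supOU process grow in time. For a general characteristic quadruple we find each moment of positive order up to a factor depending only on the order. When the characteristics have power growth on a logarithmic scale, one formula gives the scaling function for positive and negative orders, for finite and infinite variance, and in all boundary cases. It extends the theorems of Grahovac, Leonenko and Taqqu, corrects one of their cases and proves their conjecture on the large jump component. Under regular variation we obtain exact asymptotics with explicit constants. We also find the polynomial decay rates of the upper deviations.

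\section{Introduction}

A superposition of Ornstein--Uhlenbeck type processes, or supOU process, is a stationary process $X$ obtained by mixing L\'evy-driven Ornstein--Uhlenbeck processes over their rate of mean reversion. The class is due to Barndorff-Nielsen \cite{BN} and is used to model volatility and turbulence \cite{BBV}. The law of $X$ is described by a \emph{characteristic quadruple} $(a,b,\mu,\pi)$. The L\'evy--Khintchine triplet $(a,b,\mu)$ fixes the marginal distribution, and the probability measure $\pi$ is the law of the rate. We study the \emph{integrated supOU process} and its \emph{scaling function},
\begin{equation}\label{tau}
X^*(t)=\int_0^t X(u)\,du,\qquad \tau_{X^*}(q)=\lim_{t\to\infty}\frac{\log \E|X^*(t)|^q}{\log t}.
\end{equation}
After normalization, $X^*$ may converge to a Brownian motion, a fractional Brownian motion, or a stable process with independent or dependent increments \cite{GLT19,GLT20,GM}. All these limits are self-similar and have linear scaling functions. Nevertheless, $\tau_{X^*}(q)/q$ need not be constant. In that case $X^*$ is called \emph{intermittent}.

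The scaling function was computed in \cite{GLST,GLT19} for processes with exponential moments. Under short-range dependence these results leave a gap between two consecutive even orders (see \cite[Lemma 4.5]{GLT21}). Grahovac, Leonenko and Taqqu \cite{GLT21} treated the infinite variance case for positive orders. They assume that $\pi$ has a finite mean and a density regularly varying at zero, that the marginal law is attracted to a stable law, and that $\mu$ follows a power law at zero. They also exclude several boundary cases. In \cite{GLT22} the same authors derived large deviation bounds for $\log|X^*(t)|/\log t$ from the scaling function, under an assumption on moments of negative order. Later work deals with almost sure growth \cite{GK,GKM} and with limit theorems for general mixed moving averages \cite{GM}.

We go beyond these moment results in four ways.
\begin{itemize}
\item Theorem \ref{thm:scaling} gives the scaling function by one formula, on a range of positive and negative orders that cannot be enlarged in general. It needs no density, no regular variation and no balance of tails, and it includes the boundary cases.
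\item Theorem \ref{thm:exact} replaces logarithmic asymptotics by asymptotic equivalence, below, above and at the order where intermittency begins.
\item Theorem \ref{thm:general} gives matching upper and lower bounds for all $q>0$ and $t>0$ with no regularity at all. Example \ref{ex} shows that the formula of Theorem \ref{thm:scaling} is false in this generality.
\item Theorem \ref{thm:tails} gives the exact exponents of the upper deviation probabilities.
\end{itemize}

The proofs work with the L\'evy measure of $X^*(t)$ and do not rely on earlier limit theorems. The representation of the law of $X^*(t)$ that we start from is a form of \cite[Theorem 4.1]{BN}; see also \cite[Lemma 1]{GK}. Estimating the moments of an infinitely divisible law by an Orlicz functional is a known technique, for which see \cite{RR,KW,MR} and, for sums of independent variables, \cite{La}. We prove the version that we need.

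Section \ref{s:pre} fixes the notation and the assumptions. The results are stated in Section \ref{s:main} and proved in Section \ref{s:proofs}.

\section{Preliminaries and assumptions}\label{s:pre}

We write $\|Y\|_q=(\E|Y|^q)^{1/q}$ for $q>0$. The letters $c$ and $C$ denote positive constants that do not depend on $t$ and may change from line to line.

\subsection{SupOU processes}

Let $\pi$ be a probability measure on $(0,\infty)$ and let
\[
\kappa_L(\zeta)=i\zeta a-\frac{b\zeta^2}{2}+\int_\R\big(e^{i\zeta x}-1-i\zeta x\1_{\{|x|\le1\}}\big)\mu(dx),\qquad (b,\mu)\neq(0,0).
\]
Let $\Lambda$ be the L\'evy basis on $(0,\infty)\times\R$ with $\log\E e^{i\zeta\Lambda(A)}=(\pi\times Leb)(A)\kappa_L(\zeta)$. The supOU process is a measurable version of
\[
X(t)=\int e^{-\xi t+s}\1_{\{s\le \xi t\}}\Lambda(d\xi,ds).
\]
Throughout the paper,
\begin{equation}\label{exist}
\int_{|x|>1}\Big(\log|x|+\int_0^\infty\min\{\xi,|x|\}\,\pi(d\xi)\Big)\mu(dx)<\infty .
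\end{equation}
The logarithmic moment is needed for $X$ to exist. The second term makes the contributions of the large jumps to $X^*$ absolutely summable. Its integral is finite if $\E|X(0)|<\infty$ or if $\pi$ has a finite mean.

Put $w_\xi(u)=(1-e^{-\xi u})/\xi$. This function satisfies
\begin{equation}\label{w}
\max\{\xi,1/u\}\le 1/w_\xi(u)\le \xi+1/u .
\end{equation}
For $t>0$ define a measure $\rho_t$ on $(0,t]$ by
\begin{equation}\label{rho}
\int f(w)\,\rho_t(dw)=\int_0^\infty\int_0^t \frac{f(w_\xi(u))}{w_\xi(u)}\,du\,\pi(d\xi).
\end{equation}
We shall also use
\[
\Pi(t)=\pi((0,1/t]),\quad \bmu(r)=\mu(\{|x|>r\}),\quad m_p=\int|x|^p\mu(dx),\quad G_p(t)=\int w^p\rho_t(dw).
\]

\subsection{Basic assumptions}

Every quadruple has three indices,
\begin{align*}
\alpha&=\sup\Big\{p\ge0:\int\xi^{-p}\pi(d\xi)<\infty\Big\}=\liminf_{t\to\infty}\frac{-\log\Pi(t)}{\log t},\\
\gamma&=\sup\Big\{p\ge0:\int_{|x|>1}|x|^p\mu(dx)<\infty\Big\}=\liminf_{x\to\infty}\frac{-\log\bmu(x)}{\log x},\\
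\beta_0&=\inf\Big\{p\ge0:\int_{|x|\le1}|x|^p\mu(dx)<\infty\Big\}=\limsup_{x\to0}\frac{\log^+\bmu(x)}{\log(1/x)}.
\end{align*}
The values $\alpha=\infty$ and $\gamma=\infty$ are allowed. We set $\beta=\beta_0$ if $b=0$ and $\beta=2$ if $b>0$. We call $\pi$ \emph{regular} if the first lower limit is a limit. We call $\mu$ \emph{regular} if the limits exist in the other two lines.

\begin{assumption}\label{A}
We have $\mu\ne0$, $\alpha>0$ and $\gamma>0$. If $\gamma>1$, then $\E X(0)=0$. If $\gamma\le1$, then $\E|X^*(1)|^q<\infty$ for all $0<q<\gamma$.
\end{assumption}

The last condition only says that the moments under study exist. It holds whenever $\pi$ has a finite mean \cite[Corollary 2]{GK}. Thus the hypotheses of \cite{GLT21} imply Assumption \ref{A} and the regularity of $\pi$ and $\mu$, with the same $\alpha$, $\beta_0$ and $\gamma$. No centering or symmetry is required here when $\gamma\le 1$.

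Define
\begin{equation}\label{H}
q_c=\max\{2\alpha,\,1+\alpha,\,\beta\},\qquad H=\max\Big\{\frac1\gamma,\ \frac12,\ \frac1{1+\alpha},\ 1-\frac\alpha\beta\Big\},
\end{equation}
where $\alpha/0=\infty$. If $\alpha<\infty$, then $H=\max\{1/\gamma,1-\alpha/q_c\}$, and the second term is the larger one when $q_c<\gamma$. Finally, let $\theta=1$ if $b>0$ and $\theta=\min\{1,\mu(\R)\}$ if $b=0$.

\section{Main results}\label{s:main}

We begin with the scaling function.

\begin{theorem}\label{thm:scaling}
Suppose that Assumption \ref{A} holds, and for $q<\gamma$ put
\[
\tau(q)=\begin{cases} Hq, & q\le q_c,\\ q-\alpha, & q> q_c.\end{cases}
\]
\begin{enumerate}[(a)]
\item For $0<q<\gamma$ we have $\limsup_{t\to\infty}\log\E|X^*(t)|^q/\log t\le\tau(q)$, with equality if $\pi$ is regular.
\item If $\pi$ and $\mu$ are regular, then the limit in \eqref{tau} exists and
\[
\tau_{X^*}(q)=\tau(q),\qquad -\theta<q<\gamma .
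\]
In particular, $X^*$ is intermittent on this range if and only if $\max\{2\alpha,1+\alpha,\beta\}<\gamma$.
\item The range in (b) cannot be enlarged in general. The moments of order $q>\gamma$ are infinite. If $a=0$, $\mu$ is symmetric and $\pi$ has a finite mean, so are the moments of order $q\le-\theta$.
\end{enumerate}
\end{theorem}

For $0<q<\gamma$ one may write $\tau(q)=\max\{Hq,q-\alpha\}$. Part (b) contains Theorems 3.1 and 3.2 of \cite{GLT21}, with one correction. Theorem 3.1(a) there states that $\tau_{X^*}(q)=q/\gamma$ whenever $b=0$ and $\gamma<1+\alpha$. This fails when
\[
1+\alpha<\beta\quad\text{and}\quad\frac{\beta}{\beta-\alpha}<\gamma<1+\alpha ,
\]
where the slope is $1-\alpha/\beta$. For instance, $\alpha=1/2$, $\beta=19/10$ and $\gamma=7/5$ give the slope $14/19>5/7$. The proof in \cite{GLT21} uses the inequality $(1-\gamma)/\beta<(1-\gamma)/\gamma$, which is reversed for $1<\gamma<\beta$. The corrected threshold agrees with the one in the limit theorems of Grahovac and Miki\'c \cite{GM}.

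Applied to the jumps with $|x|>1$ alone, part (b) gives the value $q-\alpha$ for $1+\alpha<q<\gamma<2$, as conjectured after Lemma 4.4 of \cite{GLT21}. For $\alpha>1$ and $\gamma=\infty$ it gives $\max\{q/2,q-\alpha\}$ for all $q>0$, which fills the gap mentioned in the introduction. It also shows that $\tau_{X^*}$ is finite near zero, as assumed in \cite[Theorem 5.3]{GLT22}.

We next pass from exponents to exact asymptotics. For $q>1+\alpha$ let
\[
K_q=\frac{\alpha}{q-\alpha}\int_0^\infty(1-e^{-v})^{q-1}v^{\alpha-q}\,dv .
\]

\begin{theorem}\label{thm:exact}
Suppose that Assumption \ref{A} holds and that $\Pi$ is regularly varying at infinity with index $-\alpha$, $0<\alpha<\infty$. Then the following hold as $t\to\infty$.
\begin{enumerate}[(a)]
\item Suppose that $X^*(t)/A_t\to Z$ in distribution, where $A_t$ is regularly varying with index $H$. Then
\[
A_t^{-q}\,\E|X^*(t)|^q\to\E|Z|^q<\infty,\qquad 0<q<\min\{q_c,\gamma\}.
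\]
\item If $q>q_c$ and $m_q<\infty$, then
\[
\E|X^*(t)|^q\sim K_q\,m_q\,t^q\,\Pi(t).
\]
\item Suppose that $q_c<\gamma$, and let $q=q_c$.
\begin{enumerate}[(i)]
\item If $\beta<1+\alpha<2$ and $A_t$ is chosen so that $t\Pi(A_t)/A_t\to1$, then
\[
\E|X^*(t)|^{q}\sim\alpha\, m_{q}\,t\int_{A_t}^t u^{\alpha-1}\Pi(u)\,du .
\]
\item If $1+\alpha<\beta<2$ and $\bmu(x)\sim c_0x^{-\beta}$ as $x\to0$, with $c_0>0$, then
\[
\E|X^*(t)|^{q}\sim c_0\,\alpha K_q\, t^q\,\Pi(t)\log t .
\]
\item If $\alpha>1$ and $Z$ is centered normal with variance $(b+m_2)\int\xi^{-1}\pi(d\xi)$, then
\[
\E|X^*(t)|^{q}\sim t^{q/2}\,\E|Z|^{q}+K_q\,m_q\,t^q\,\Pi(t).
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

Parts (a) and (b) put no regularity condition on $\mu$. Part (a) applies to the limit theorems for supOU processes in \cite{GLT19,GM}, and equally to any limit theorem with such a normalization in a boundary case. For even integers $q$, part (b) corresponds to the cumulant computations of \cite{GLST}.

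If $\Pi(t)\sim c\,t^{-\alpha}$, the right-hand side in (c)(i) is asymptotic to $c\,\alpha^2(1+\alpha)^{-1}m_{1+\alpha}\,t\log t$. So a logarithm appears at the change-point in both intermittent cases of \cite{GLT21}. When $q_c=2$ one has the elementary identity $\E X^*(t)^2=(b+m_2)G_2(t)$. We do not give the constant at $q=q_c$ when $\beta=1+\alpha<2$, or when the small jumps in (ii) do not follow a power law. These cases are covered up to a constant factor by the next theorem, which does not use Assumption \ref{A}.

Let $\phi_q(y)=y^2$ for $|y|\le1$ and $\phi_q(y)=|y|^q$ for $|y|>1$. For $r>0$ put
\begin{align*}
\Phi_{q,t}(r)&=\frac{b\,G_2(t)}{r^2}+\iint\phi_q\Big(\frac{wx}{r}\Big)\mu(dx)\rho_t(dw),\\
a_t(r)&=\int w\Big(a+\int x\big(\1_{\{|x|\le r/w\}}-\1_{\{|x|\le1\}}\big)\mu(dx)\Big)\rho_t(dw).
\end{align*}

\begin{theorem}\label{thm:general}
Let $q>0$ and $t>0$. Then $\E|X^*(t)|^q<\infty$ if and only if $\Phi_{q,t}(1)<\infty$. In that case the equation $\Phi_{q,t}(R)=1$ has a unique root $R=R_q(t)$, and
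\[
C_q^{-1}\big(R+|a_t(R)|\big)\le\|X^*(t)\|_q\le C_q\big(R+|a_t(R)|\big),
\]
where $C_q$ depends only on $q$. The term $|a_t(R)|$ may be omitted if $q\ge1$ and $\E X(0)=0$.
\end{theorem}

One might hope that the equality in Theorem \ref{thm:scaling}(a) holds for every $\pi$. It does not, because the exponent $1-\alpha/\beta$ requires $\pi$ and $\mu$ to be large at matching scales.

\begin{example}\label{ex}
Let $1<1+\alpha<\beta<2$, $\eps_n=e^{-n!}$, $a=b=0$ and
\[
\pi=c\sum_{n\ge2\text{ even}}\eps_n^{\alpha}\delta_{\eps_n},\qquad \mu=\sum_{m\ge1\text{ odd}}\eps_m^{-\beta}\delta_{\eps_m}.
\]
The indices are $\alpha$, $\beta$ and $\gamma=\infty$, so $H=1-\alpha/\beta$. Fix $1<p<1+\alpha$. Using $\phi_p(y)\le\min\{|y|^p,y^2\}$ and $w_\xi\le1/\xi$, we get
\[
\Phi_{p,t}(r)\le ct\sum_n\eps_n^\alpha\Big(r^{-p}\eps_n^{1-p}\sum_{m<n}\eps_m^{p-\beta}+r^{-2}\eps_n^{-1}\sum_{m>n}\eps_m^{2-\beta}\Big)\le Ct(r^{-p}+r^{-2}),
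\]
since the inner sums are at most $n\eps_n^{-2/n}$ and $C\eps_n^{(2-\beta)n}$. By Theorem \ref{thm:general}, $\|X^*(t)\|_p\le Ct^{1/p}$ for $t\ge1$. Hence for $0<q<1+\alpha$ the upper limit in Theorem \ref{thm:scaling}(a) is at most $q/(1+\alpha)<Hq$.
\end{example}

Our last result describes the rare events behind the large moments. Let
\[
I(h)=\begin{cases}\min\{\gamma h-1,\ (1+\alpha)h-1,\ \alpha-\beta_0(1-h)\}, & 0<h<1,\\
\min\{\gamma h-1,\ \alpha+\gamma(h-1)\}, & h>1.\end{cases}
\]

\begin{theorem}\label{thm:tails}
Suppose that Assumption \ref{A} holds and that $\pi$ and $\mu$ are regular. Then for $h>H$, $h\ne1$,
\[
\lim_{t\to\infty}\frac{\log P(|X^*(t)|>t^h)}{\log t}=-I(h).
\]
\end{theorem}

For example, let $b=0$ and $1+\alpha<\min\{\beta,\gamma\}$. Then $I$ has slope $\beta$ on $(H,1)$ and slope $\gamma$ on $(1,\infty)$. If $\gamma<\beta$, the scaling function is linear, and it is observed in \cite{GLT21} that infinite moments conceal the intermittent component. The change of slope of $I$ at $h=1$ still detects it.

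\section{Proofs}\label{s:proofs}

We first describe the law of $X^*(t)$ and prove two lemmas on infinitely divisible laws. We then estimate the L\'evy measure of $X^*(t)$ and deduce the theorems.

\subsection{The basic decomposition}

Write $X=X_1+X_2$, where $X_1$ is driven by the jumps of $\Lambda$ with $|x|>1$ and $X_2$ by the rest of $\Lambda$. If $\gamma>1$ and $\E X(0)=0$, we center both parts. Otherwise $X_1$ is not compensated. Let $\mu_1$ and $\mu_2$ be the restrictions of $\mu$ to $\{|x|>1\}$ and $\{|x|\le1\}$. Let $\nu_t$, $\nu_{1,t}$ and $\nu_{2,t}$ be the images of $\mu\times\rho_t$, $\mu_1\times\rho_t$ and $\mu_2\times\rho_t$ under $(x,w)\mapsto xw$.

\begin{lemma}\label{l:law}
The variable $X^*(t)$ is infinitely divisible with cumulant function $\int\kappa_L(\zeta w)\rho_t(dw)$. Its Gaussian variance is $bG_2(t)$, its L\'evy measure is $\nu_t$, and its drift for the truncation $\1_{\{|y|\le r\}}$ is $a_t(r)$.
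\end{lemma}

\begin{proof}
Let $g_t(\xi,s)=\int_0^te^{-\xi u+s}\1_{\{s\le\xi u\}}du$. Then $v=\xi g_t(\xi,s)$ equals $e^s(1-e^{-\xi t})$ for $s<0$, equals $1-e^{s-\xi t}$ for $0<s<\xi t$, and vanishes for $s>\xi t$. The first two pieces carry $ds$ to $dv/v$ and $dv/(1-v)$ on $(0,1-e^{-\xi t})$. With $v=\xi w_\xi(u)$, the sum of these measures is $du/w_\xi(u)$. So $\rho_t$ is the image of $\pi\times Leb$ under $g_t$, restricted to $\{g_t>0\}$.

By \eqref{w}, for $|x|>1$,
\[
\int_0^t\min\{1/w_\xi(u),|x|\}\,du\le t\min\{\xi,|x|\}+1+\log^+(t|x|).
\]
Hence \eqref{exist} gives $\int\min\{1,|y|\}\nu_{1,t}(dy)<\infty$. The series $\sum_k|x_k|g_t(\xi_k,s_k)$ over the large jumps therefore converges a.s., and we may integrate $X_1$ term by term. The process $X_2$ has a finite mean, so the stochastic Fubini theorem \cite[Theorem 3.1]{BB} applies to it, as checked in \cite[Lemma 4.1]{GLT21}. Thus $X^*(t)=\int g_t\,d\Lambda$, and its characteristics are given by \cite[Proposition 2.6 and Theorem 2.7]{RR}.
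\end{proof}

The measure $\nu_t$ increases with $t$, and $\int|y|^p\nu_t(dy)=m_pG_p(t)$. We use the notation
\[
N_t(r)=\nu_t(|y|>r),\quad V_t(r)=bG_2(t)+\int_{|y|\le r}y^2\nu_t(dy),\quad J_q(t,r)=\int_{|y|>r}|y|^q\nu_t(dy).
\]

\subsection{Moments of infinitely divisible laws}

Let $Y$ be nondegenerate and infinitely divisible, with Gaussian variance $b_Y$ and L\'evy measure $\eta$. For $r>0$ write $Y=a_Y(r)+S_r+B_r$. Here $B_r$ is the sum of the jumps with $|y|>r$, and $S_r$ is centered and independent of $B_r$. Put $\lambda=\eta(|y|>r)$ and $J=\int_{|y|>r}|y|^q\eta(dy)$. Conditioning on the number of jumps shows that for $\lambda\le1$,
\begin{equation}\label{cp}
e^{-\lambda}J\le\E|B_r|^q\le Je^{-\lambda}\sum_{k\ge1}\frac{\lambda^{k-1}}{k!}k^{\max\{q,1\}}\le(1+C_q\lambda)J .
\end{equation}
The cumulant of $S_r$ of order $k\ge2$ is at most $r^{k-2}\Var S_r$ in absolute value. So every moment of $S_r$ is bounded in terms of $r$ and $\Var S_r$.

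\begin{lemma}\label{l:id}
\begin{enumerate}[(a)]
\item $P(|Y|>r)\ge c\min\{1,\eta(|y|>2r)\}$ with an absolute constant $c$.
\item If $b_Y/R^2+\int\phi_q(y/R)\eta(dy)=1$, then $\|Y\|_q$ is comparable to $R+|a_Y(R)|$, with constants depending only on $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tilde denotes the difference of two independent copies. We use the fact that $P(|y+U|\ge|y|)\ge1/2$ when $U$ is symmetric.

(a) With probability $1-\exp\{-2\eta(|y|>2r)\}$, the variable $\widetilde Y$ contains a jump exceeding $2r$ in absolute value. Given this event, $\widetilde Y$ is the sum of one such jump and an independent symmetric variable. It remains to note that $P(|\widetilde Y|>2r)\le2P(|Y|>r)$.

(b) We may take $R=1$. Then $\Var S_1+J=1$ and $\lambda\le J\le 1$, so $\|Y-a_Y(1)\|_q\le C_q$ by \eqref{cp}. It suffices to show $\|Y\|_q\ge c_q$, because then also $|a_Y(1)|\le C_q(\|Y\|_q+1)\le C_q'\|Y\|_q$. We have
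\[
C_q\E|Y|^q\ge\E|\widetilde Y|^q\ge\tfrac12\max\{\E|\widetilde S_1|^q,\E|\widetilde B_1|^q\}.
\]
If $J\ge1/2$, then $\E|\widetilde B_1|^q\ge2Je^{-2\lambda}\ge e^{-2}$. Otherwise $\E\widetilde S_1^2\ge1$ and $\E\widetilde S_1^4\le C$, and the Paley--Zygmund inequality gives $\E|\widetilde S_1|^q\ge c_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The criterion for finiteness is \cite[Theorem 25.3]{Sato}. When $\Phi_{q,t}$ is finite, it decreases continuously and strictly from $\infty$ to $0$. The bounds follow from Lemmas \ref{l:law} and \ref{l:id}(b). If $q\ge1$ and the mean is zero, then $|a_t(R)|=|\int_{|y|>R}y\,\nu_t(dy)|\le R$.
\end{proof}

The last argument applies to any centered $Y$. Since $\phi_p(y)\le|y|^p$ for $p\le2$ and $\phi_p(y)\le y^2+|y|^p$ for $p\ge2$, we recover the classical inequalities
\begin{equation}\label{ros}
\E|Y|^p\le\begin{cases}C_p\int|y|^p\eta(dy),&1\le p\le2,\ b_Y=0,\\[2pt]
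C_p\big((\Var Y)^{p/2}+\int|y|^p\eta(dy)\big),&p\ge2 .\end{cases}
\end{equation}

\begin{lemma}\label{l:jump}
Let $(Y_n)$ be a tight sequence of infinitely divisible variables with L\'evy measures $\eta_n$. Let $q>0$ and suppose that $J_n=\int_{|y|>1}|y|^q\eta_n(dy)<\infty$. Let $B_{n,r}$ be the sum of the jumps of $Y_n$ with $|y|>r$.
\begin{enumerate}[(a)]
\item For fixed $r$, each positive moment of $Y_n-B_{n,r}$ is bounded in $n$.
\item If $J_n$ is bounded, so is $\E|Y_n|^q$. If $J_n\to\infty$, then $\E|Y_n|^q\sim J_n$.
\item If $Y_n$ converges in distribution to a normal variable $Z$, then $\E|Y_n|^q=\E|Z|^q+o(1)+(1+o(1))J_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the convergence criterion \cite[Theorem 8.7]{Sato} along subsequences. It shows that for fixed $r$ the quantities $a_{Y_n}(r)$, $b_{Y_n}$ and $\int\min\{1,y^2\}\eta_n(dy)$ are bounded, and that $\sup_n\eta_n(|y|>r)\to0$ as $r\to\infty$. This gives (a).

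For $\eps>0$ we have the elementary inequality
\begin{equation}\label{elem}
\big||B+W|^q-|B|^q\big|\le\eps|B|^q+C_{\eps}|W|^q .
\end{equation}
Choose $r\ge1$ with $\sup_n\eta_n(|y|>r)\le\eps\le 1$, and take $B=B_{n,r}$ and $W=Y_n-B$. The integral of $|y|^q$ over $1<|y|\le r$ with respect to $\eta_n$ is bounded in $n$. So \eqref{cp}, \eqref{elem} and (a) give $|\E|Y_n|^q-J_n|\le C_q\eps J_n+C'_\eps$. This proves (b).

In (c), take $r=1$. Then $\lambda_n=\eta_n(|y|>1)\to0$, so $W\to Z$ in distribution, and $\E|W|^q\to\E|Z|^q$ by (a). The event that there is no large jump contributes $e^{-\lambda_n}\E|W|^q$ to $\E|Y_n|^q$. By \eqref{elem} and independence, the contribution of its complement differs from $\E|B|^q$ by at most $\eps\E|B|^q+C_\eps\lambda_n\E|W|^q$. Finally, $\E|B|^q=(1+o(1))J_n$ by \eqref{cp}.
\end{proof}

\subsection{The L\'evy measure of the integrated process}

From now on Assumption \ref{A} holds and $t$ is large. For $0\le\delta\le p-1$ we have $w_\xi(u)^{p-1}\le\xi^{-\delta}t^{p-1-\delta}$ when $u\le t$. Hence
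\begin{equation}\label{G}
G_p(t)\le t^{\max\{1,p-\alpha\}+o(1)}\quad(p\ge1),\qquad G_p(t)\le Ct\quad(1\le p<1+\alpha).
\end{equation}

For $\gamma\le1$ we use subadditivity instead. Let $0<p<\gamma$. Note that $g_t(\xi,s)\le\sum_{0\le j<t}g_1(\xi,s-\xi j)$, and that $y^p$ and $\min\{y,y^p\}$ are subadditive on $[0,\infty)$. By Assumption \ref{A} and the proof of Lemma \ref{l:law}, the integral $\int\min\{|y|,|y|^p\}\nu_{1,1}(dy)$ is finite. Therefore $\sum_k|x_k|g_1(\xi_k,s_k)$ has a finite $p$th moment, and
\begin{equation}\label{sub}
\E|X_1^*(t)|^p\le Ct,\qquad \int_{|y|>1}|y|^p\nu_{1,t}(dy)\le Ct .
\end{equation}

For lower bounds, put $\xi_t=\max\{\xi,1/t\}$. If $t/2\le u\le t$, then $\xi_t\le1/w_\xi(u)\le3\xi_t$ by \eqref{w}. So
\begin{equation}\label{low}
N_t(r)\ge\frac t2\int\xi_t\,\bmu(3r\xi_t)\,\pi(d\xi).
\end{equation}
Restricting $\xi$ first to a compact set of positive measure and then to $(0,1/t]$, we obtain
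\begin{equation}\label{low2}
N_t(r)\ge ct\,\bmu(Cr),\qquad N_t(r)\ge\tfrac12\Pi(t)\,\bmu(3r/t).
\end{equation}
The same two restrictions in \eqref{rho} show that, for some fixed $r_0$,
\begin{equation}\label{lowV}
V_t(r)\ge ct\quad(r\ge r_0),\qquad V_t(r)\ge\tfrac16\,b\,t^2\Pi(t)\quad(r>0).
\end{equation}

\begin{lemma}\label{l:N}
For $h>0$, $h\ne1$, we have $\limsup_{t\to\infty}\log N_t(t^h)/\log t\le-I(h)$. Equality holds if $\pi$ is regular. If $\mu$ is regular too, the upper limit is a limit.
\end{lemma}

\begin{proof}
Markov's inequality and \eqref{G} give, for $j=1,2$,
\[
\nu_{j,t}(|y|>t^h)\le t^{\max\{1,p-\alpha\}-ph+o(1)}\qquad\text{if }p\ge1\text{ and }\int|x|^p\mu_j(dx)<\infty .
\]
Let $j=1$ and $\gamma>1$. If $h<1$, let $p\uparrow\min\{\gamma,1+\alpha\}$, and if $h>1$, let $p\uparrow\gamma$. For $j=1$ and $\gamma\le1$, use \eqref{sub} to get the exponent $1-\gamma h$. Now let $j=2$. If $h<1$, let $p\downarrow\max\{\beta_0,1+\alpha\}$, or $p\to\infty$ when $\alpha=\infty$. If $h>1$, there is nothing to estimate, since $\nu_{2,t}$ is carried by $[-t,t]$. In every case the resulting exponent is at most $-I(h)$.

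Suppose that $\pi$ is regular. We need a matching lower bound for each finite term in the definition of $I(h)$. The first inequality in \eqref{low2} gives the exponent $1-\gamma h$. The second gives $\beta_0(1-h)-\alpha$ for $h<1$ and $-\alpha-\gamma(h-1)$ for $h>1$. These hold along a sequence of times for any $\mu$, and for all large $t$ if $\mu$ is regular. Finally, let $h+2\eps<1$ and $\alpha<\infty$. Restrict \eqref{low} to $t^{-h-2\eps}<\xi\le t^{-h-\eps}$. As $\mu\neq0$ and $\alpha>0$,
\[
N_t(t^h)\ge ct^{1-h-2\eps}\big(\Pi(t^{h+\eps})-\Pi(t^{h+2\eps})\big)=t^{1-h-2\eps-\alpha(h+\eps)+o(1)}.
\]
Letting $\eps\to0$ gives the exponent $1-(1+\alpha)h$.
\end{proof}

Put $h_0=\max\{1/\gamma,1/(1+\alpha),1-\alpha/\beta_0\}$. Then $I(h)<0$ for $h<h_0$ and $I(h)>0$ for $h>h_0$. Moreover, $H$ is the largest of $h_0$, $1/2$ and, if $b>0$, $1-\alpha/2$.

\begin{lemma}\label{l:V}
Let $\pi$ and $\mu$ be regular. For each small $\eps>0$ there is $\delta>0$ such that, for large $t$,
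\[
V_t(r)\ge r^2t^\delta\qquad\text{whenever } r_0\le r\le t^{H-\eps}.
\]
\end{lemma}

\begin{proof}
If $H=1/2$, or if $b>0$ and $H=1-\alpha/2$, this follows from \eqref{lowV}. So let $H=h_0>1/2$. The range $r\le t^{1/3}$ is again covered by \eqref{lowV}. On $(0,H)\setminus\{1\}$ the function $I$ is finite, negative and strictly increasing. Take points $0<h_1<\dots<h_m=H-\eps$, all different from $1$, with $h_2\le1/3$ and with gaps at most $\delta=-I(H-\eps)/6$. If $t^{h_j}\le r\le t^{h_{j+1}}$ with $j\ge2$, then Lemma \ref{l:N} gives
\[
V_t(r)\ge t^{2h_{j-1}}\big(N_t(t^{h_{j-1}})-N_t(t^{h_j})\big)=t^{2h_{j-1}-I(h_{j-1})+o(1)}\ge r^2t^{-4\delta+6\delta+o(1)}.\qedhere
\]
\end{proof}

\subsection{The scaling function of the integrated process}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
\emph{Upper bound for $q>0$.} If $\gamma\le1$, then $H=1/\gamma$. For $q\le p<\gamma$, \eqref{sub} gives $\|X_1^*(t)\|_q\le Ct^{1/p}$, while $\|X_2^*(t)\|_q\le t\|X_2(0)\|_2$. Let $p\uparrow\gamma$.

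Now let $\gamma>1$. We must show that $\|X^*(t)\|_q\le t^{\max\{H,1-\alpha/q\}+o(1)}$. Since $1-\alpha\le H$, the case $q<1$ follows from the case $q=1$. If $q\ge2$, then \eqref{ros} and \eqref{G} give
\[
\|X^*(t)\|_q\le C\big(G_2(t)^{1/2}+G_q(t)^{1/q}\big)\le t^{\max\{1/2,1-\alpha/q\}+o(1)}.
\]
Let $1\le q<2$, $p\in[q,2]$ and $e(p)=\max\{1/p,1-\alpha/p\}$. The same inequalities give $\|X_1^*(t)\|_q\le t^{e(p)+o(1)}$ if $p<\gamma$, and $\|X_2^*(t)\|_q\le t^{e(p)+o(1)}$ if $p>\beta$ or $p=2$. For $X_1^*$, take $p=q$ if $q\ge1+\alpha$, and otherwise let $p\uparrow\min\{2,\gamma,1+\alpha\}$. For $X_2^*$, take $p=2$ if $\alpha\ge1$ or $\beta=2$, and otherwise let $p\downarrow\max\{q,\beta,1+\alpha\}$. In each case the limit of $e(p)$ is at most $\max\{H,1-\alpha/q\}$.

\emph{Lower bound for $q>0$.} Let $\pi$ be regular. Choose $x_0$ with $\bmu(6x_0)>0$. By Lemma \ref{l:id}(a) and \eqref{low2}, $P(|X^*(t)|>x_0t)\ge c\Pi(t)$. Hence $\E|X^*(t)|^q\ge ct^q\Pi(t)$, which gives the exponent $q-\alpha$.

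Next, $\Phi_{q,t}(r)\ge r^{-2}V_t(r)+N_t(r)$. By \eqref{lowV} and Lemma \ref{l:N}, for $0<h<H$, $h\ne1$, this exceeds $1$ at $r=t^h$ along a sequence of times tending to infinity. If $\mu$ is regular, it does so for all large $t$. At such times Theorem \ref{thm:general} gives $\|X^*(t)\|_q\ge ct^h$. This proves (a), and (b) for $q>0$.

\emph{Negative orders.} Let $0<p<\theta$. Jensen's inequality gives $\E|X^*(t)|^{-p}\ge\|X^*(t)\|_s^{-p}$ for $s>0$. Taking $s$ small, we get $\E|X^*(t)|^{-p}\ge t^{-pH+o(1)}$.

For the reverse bound let $\varphi_t$ be the characteristic function of $X^*(t)$. Write $|y|^{-p}=c\int_0^\infty e^{-s^2y^2/2}s^{p-1}ds$ and use the Fourier transform of the Gaussian density. This gives
\begin{equation}\label{neg}
\E|X^*(t)|^{-p}\le C\int_\R|\varphi_t(\zeta)|\,|\zeta|^{p-1}d\zeta ,
\end{equation}
with equality, for the appropriate $C=C(p)$, when $\varphi_t\ge0$. Put $\zeta_0=1/r_0$. Since $|\varphi_t(\zeta)|\le\exp\{-\zeta^2V_t(1/|\zeta|)/3\}$, Lemma \ref{l:V} shows that $|\varphi_t(\zeta)|\le\exp\{-t^\delta/3\}$ for $t^{\eps-H}\le|\zeta|\le\zeta_0$. Thus
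\begin{equation}\label{near}
\int_{-\zeta_0}^{\zeta_0}|\varphi_t(\zeta)|\,|\zeta|^{p-1}d\zeta\le Ct^{p(\eps-H)},\qquad \int_{-\zeta_0}^{\zeta_0}|\varphi_t(\zeta)|\,d\zeta\le Ct^{\eps-H}.
\end{equation}

For $|\zeta|>\zeta_0$ we factor $|\varphi_t|=|\varphi_1|\psi_t$. As $\nu_t$ and $G_2(t)$ increase with $t$, the function $\psi_t$ is the positive characteristic function of a symmetric infinitely divisible variable $W$. The triangle function $\Delta(\zeta)=(1-|\zeta|/\zeta_0)^+$ has a nonnegative Fourier transform $\widehat\Delta$. By Wiener's classical argument, for every $z$,
\[
\int\Delta(\zeta-z)\psi_t(\zeta)\,d\zeta=\E\big[e^{izW}\widehat\Delta(W)\big]\le\E\widehat\Delta(W)=\int\Delta(\zeta)\psi_t(\zeta)\,d\zeta .
\]
On $[-\zeta_0,\zeta_0]$ we have $\psi_t\le C|\varphi_t|$. So by \eqref{near}, the integral of $\psi_t$ over any interval of length $\zeta_0$ is at most $Ct^{\eps-H}$.

Fix $p'\in(p,\theta)$. We claim that $|\varphi_1(\zeta)|\le C|\zeta|^{-p'}$. This is clear if $b>0$. If $b=0$, choose $\omega>0$ with $\pi(\{\xi:w_\xi(1)>\omega\})\,\bmu(\omega)>p'$. By \eqref{rho} and $w_\xi'\le1$, we have $\rho_1(dw)\ge\pi(\{\xi:w_\xi(1)>\omega\})\,dw/w$ on $(0,\omega)$. The function $\Cin(z)=\int_0^z(1-\cos v)\,dv/v$ is increasing and equals $\log^+z+O(1)$. Therefore
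\[
-\log|\varphi_1(\zeta)|\ge p'\Cin(\omega^2|\zeta|)\ge p'\log|\zeta|-C,
\]
as claimed. Summing over intervals of length $\zeta_0$, we find that $|\zeta|>\zeta_0$ contributes at most $Ct^{\eps-H}\sum_{k\ge1}k^{p-1-p'}\le Ct^{p(\eps-H)}$ to \eqref{neg}. Since $\eps$ is arbitrary, (b) follows.

\emph{Proof of (c).} Fix any $t>0$. By \eqref{low}, $N_t(r)\ge c\,\bmu(Cr)$, so $J_q(t,1)=\infty$ for $q>\gamma$. In the symmetric case $\varphi_t>0$, so equality holds in \eqref{neg}. The constant there tends to infinity as $p\uparrow1$, and hence $\E|X^*(t)|^{-1}=\infty$.

It remains to treat $b=0$ and $\theta=\mu(\R)<1$. In the proof of Lemma \ref{l:law}, the region $s<0$ contributes at most $\1_{\{w<t\}}dw/w$ to $\rho_t$. The region $s>0$ contributes the finite mass $t\int\xi\,\pi(d\xi)$. Using the logarithmic moment in \eqref{exist}, we get for $|\zeta|\ge1$
\[
-\log\varphi_t(\zeta)\le\int\Cin(t|\zeta x|)\,\mu(dx)+C\le\theta\log|\zeta|+C,
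\]
where $C$ may now depend on $t$. So the integral in \eqref{neg} diverges for $p=\theta$.
\end{proof}

Theorem \ref{thm:scaling}(a) with small $q$ implies that
\begin{equation}\label{prob}
t^{-h}X^*(t)\to0\quad\text{in probability, for every }h>H .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
The lower bound follows from Lemmas \ref{l:id}(a) and \ref{l:N}, since $I(h)>0$ and $I$ is continuous on each side of $1$. For the upper bound take $h'\in(H,h)$ on the same side of $1$ as $h$. By \eqref{prob}, Lemma \ref{l:jump}(a) applies to $t^{-h'}X^*(t)$ along any sequence of times tending to infinity. So for every $k$,
\[
P(|X^*(t)|>t^h)\le N_t(t^{h'})+C_k\,t^{-k(h-h')}.
\]
Apply Lemma \ref{l:N}, let $k\to\infty$, and then let $h'\uparrow h$.
\end{proof}

\subsection{Exact asymptotics}

Assume now that $\Pi$ is regularly varying with index $-\alpha$. Potter's bounds \cite[Theorem 1.5.6]{BGT} and $\Pi\le1$ give, for small $\eps>0$,
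\begin{equation}\label{potter}
\Pi(r/z)\le C\,\Pi(r)\max\{z^{\alpha-\eps},z^{\alpha+\eps}\},\qquad r\ge1,\ z>0 .
\end{equation}

\begin{lemma}\label{l:rv}
Let $q>1+\alpha$. Then $G_q(t)\sim K_qt^q\Pi(t)$. Suppose also that $M_q(r)=\int_{|x|>r}|x|^q\mu(dx)$ is finite and slowly varying at zero, which includes the case $m_q<\infty$. If $r=r(t)=o(t)$, then
\[
J_q(t,r)\sim K_q\,t^q\,\Pi(t)\,M_q(r/t).
\]
\end{lemma}

\begin{proof}
The function $k(v)=((1-e^{-v})/v)^{q-1}$ decreases from $1$ to $0$. By \eqref{potter} and dominated convergence, as $u\to\infty$,
\[
\int w_\xi(u)^{q-1}\pi(d\xi)=u^{q-1}\int_0^\infty\Pi(u/v)|k'(v)|\,dv\sim u^{q-1}\Pi(u)\,\alpha\int_0^\infty v^{\alpha-1}k(v)\,dv .
\]
Integration in $u$ and Karamata's theorem give the first claim.

Next, $J_q(t,r)=\int w^qM_q(r/w)\rho_t(dw)\le M_q(r/t)G_q(t)$. For $1+\alpha<p<q$ and $0<\delta<1$, restriction to $w>\delta t$ gives
\[
J_q(t,r)\ge M_q\big(r/(\delta t)\big)\big(G_q(t)-(\delta t)^{q-p}G_p(t)\big).
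\]
Let $t\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\textit{(a)} By Lemma \ref{l:jump}(b) and uniform integrability, it suffices to prove
\begin{equation}\label{goal}
J_q(t,A_t)=O(A_t^q)
\end{equation}
for all $q$ below and close to $\min\{q_c,\gamma\}$. Convergence in distribution implies that
\begin{equation}\label{tight}
N_T(zA_T)=O(1)\quad\text{as }T\to\infty,\text{ for each }z>0 .
\end{equation}
Since $1/H\le\min\{q_c,\gamma\}$, there are two cases.

\emph{Case 1: $q<1/H=\min\{q_c,\gamma\}$.} Write $N_t(r)=\int_0^tn_u(r)\,du$, where
\[
n_u(r)=\int w_\xi(u)^{-1}\,\bmu\big(r/w_\xi(u)\big)\,\pi(d\xi).
\]
Choose $u_0$ so that $\Pi(u)\le C\pi((1/u,2/u])$ for $u\ge u_0$. For $v\ge u\ge u_0$, \eqref{w} gives
\begin{align*}
n_u(4r)&\le2\int_{\xi>1/u}\xi\,\bmu(4r\xi)\,\pi(d\xi)+\frac{2\Pi(u)}{u}\,\bmu(4r/u)\\
&\le C\int_{\xi>1/u}\xi\,\bmu(2r\xi)\,\pi(d\xi)\le Cn_v(r).
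\end{align*}
Integrate over $u\in[u_0,t]$ and average over $v\in[T,2T]$, where $T\ge t$. This yields
\[
N_t(4r)-N_{u_0}(4r)\le C(t/T)N_{2T}(r).
\]
Take $T=2^kt$ and $4r=A_T$. By \eqref{tight}, $(\nu_t-\nu_{u_0})(|y|>A_{2^kt})\le C2^{-k}$. Since $qH<1$, Potter's bounds give
\[
J_q(t,A_t)\le J_q(u_0,1)+C\sum_{k\ge0}2^{-k}A_{2^{k+1}t}^q=O(A_t^q).
\]

\emph{Case 2: $1/H<q<\min\{q_c,\gamma\}$.} Here $H=1-\alpha/q_c<1$ and $q_c>1+\alpha$. Both $1$ and $q-\alpha$ are less than $Hq$. So by \eqref{G} the large jumps contribute at most $CG_q(t)=o(A_t^q)$ to \eqref{goal}.

For the small jumps choose $p$ with $\max\{q,1+\alpha\}<p<q_c$, and put $x_T=A_T/T$. By \eqref{low2} and \eqref{tight}, $\bmu(x_T)\le C/\Pi(T)$ for $T\ge T_0$, where $T_0$ is large. The function $f(T)=x_T^p/\Pi(T)$ is regularly varying with index $\alpha(1-p/q_c)>0$. Splitting the range of integration at the points $x_{2^{-k}t}$, we get
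\[
\int_{x_t<|x|\le1}|x|^p\mu(dx)\le C+C\sum_{k\ge0:\ 2^{-k}t\ge T_0}f(2^{-k}t)\le Cf(t).
\]
Since $\rho_t$ is carried by $(0,t]$, Lemma \ref{l:rv} now gives
\[
\int_{|y|>A_t}|y|^q\nu_{2,t}(dy)\le A_t^{q-p}G_p(t)\,Cf(t)\le CA_t^q .
\]
This proves \eqref{goal}.

\textit{(b)} Here $\gamma>q_c$, so $H=1-\alpha/q_c$. Choose $h$ with $H<h<1-\alpha/q$. By Lemma \ref{l:rv}, $J_q(t,t^h)\sim K_qm_qt^q\Pi(t)$, and hence $t^{-hq}J_q(t,t^h)\to\infty$. In view of \eqref{prob}, Lemma \ref{l:jump}(b) gives the result.

\textit{(c)} In (i) and (ii) we have $b=0$, and we check tightness using
\begin{equation}\label{Phi1}
\Phi_{1,t}(A)=\int_0^1 2zN_t(Az)\,dz+\int_1^\infty N_t(Az)\,dz .
\end{equation}
Indeed, $\phi_1(y/z)\le\phi_1(y)/z$ for $z\ge1$. So if $\Phi_{1,t}(A_t)$ is bounded, then $\E|X^*(t)|=O(A_t)$ by Theorem \ref{thm:general}.

(i) Here $q=1+\alpha$, and $A_t$ is regularly varying with index $1/q$. Put
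\[
P_t(r)=\int_{w>r}w\,\rho_t(dw)=\int_0^t\pi(\{\xi:w_\xi(u)>r\})\,du .
\]
By \eqref{w}, $P_t(r)\le t\Pi(r)$. Also, $w_\xi(u)>r$ if $u\ge\delta t$, $\xi\le(1-\delta)/r$ and $r<\delta^2t$. Hence $P_t(r)\sim t\Pi(r)$ as $r\to\infty$ and $r/t\to0$. In the same regime,
\[
\rho_t((r,\infty))=\frac1r\int_1^\infty\big(P_t(r)-P_t(rz)\big)\frac{dz}{z^2}\sim\frac{\alpha}{1+\alpha}\,\frac{t\Pi(r)}{r},
\]
and $\rho_t((r,\infty))\le t\Pi(r)/r$ for all $r$. Now $N_t(r)=\int\rho_t((r/|x|,\infty))\mu(dx)$, and $m_{q\pm\eps}<\infty$ for small $\eps$. By \eqref{potter} and dominated convergence,
\begin{equation}\label{Nas}
N_t(r)\sim\frac{\alpha m_q}{1+\alpha}\,\frac{t\Pi(r)}r\quad(r\to\infty,\ r/t\to0),\qquad N_t(r)\le C\,\frac{t\Pi(r)}{r}\quad(r\ge1).
\end{equation}

Take $A=A_t$ in \eqref{Phi1}. The part $A_tz\ge1$ is bounded, by \eqref{Nas}, \eqref{potter} and $1<q<2$. The part $A_tz<1$ is at most $A_t^{-2}m_{q-\eps}G_{q-\eps}(t)=O(t/A_t^2)$, which tends to zero. Thus $X^*(t)/A_t$ is tight as $t\to\infty$.

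Put $\ell(u)=u^\alpha\Pi(u)$ and $L_t=\int_{A_t}^t\ell(u)\,du/u$. Since $\ell$ is slowly varying and $t/A_t\to\infty$, we have $\ell(A_t)+\ell(t)=o(L_t)$. Write
\[
J_q(t,A_t)=A_t^qN_t(A_t)+q\int_{A_t}^\infty y^\alpha N_t(y)\,dy .
\]
The first term is $O(A_t^q)$, and $A_t^q\sim t\ell(A_t)=o(tL_t)$. For fixed $\delta>0$, Markov's inequality and Lemma \ref{l:rv} bound the integral over $y>\delta t$ by $C_\delta t^{-\eps}G_{q+\eps}(t)=O(t\ell(t))$. On $[A_t,\delta t]$ we use \eqref{Nas}, and then let $\delta\to0$. This gives $J_q(t,A_t)\sim\alpha m_qtL_t$. As $tL_t/A_t^q\to\infty$, Lemma \ref{l:jump}(b) applies and proves (i).

(ii) Here $q=\beta$. Put $A_t=t\Pi(t)^{1/\beta}$. Since $\gamma>\beta$, we have $\bmu(x)\le Cx^{-\beta}$ for all $x>0$. Hence $N_t(r)\le Cr^{-\beta}G_\beta(t)\le C(A_t/r)^\beta$, and \eqref{Phi1} is bounded at $A=A_t$. Integration by parts gives $M_\beta(r)\sim c_0\beta\log(1/r)$ as $r\to0$, so $M_\beta(A_t/t)\sim c_0\alpha\log t$. By Lemma \ref{l:rv}, $J_\beta(t,A_t)\sim c_0\alpha K_\beta A_t^\beta\log t$. Now apply Lemma \ref{l:jump}(b).

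(iii) Here $q=2\alpha>1+\alpha$. We have $\Var X^*(t)=(b+m_2)G_2(t)\sim t\Var Z$. For $2<p<1+\alpha$, \eqref{G} gives $\int|y|^p\nu_t(dy)=O(t)=o(t^{p/2})$. This Lyapunov condition implies that $t^{-1/2}X^*(t)\to Z$ in distribution. By Lemma \ref{l:rv}, $J_q(t,t^{1/2})\sim K_qm_qt^q\Pi(t)$, and Lemma \ref{l:jump}(c) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} O.~E. Barndorff-Nielsen, Superposition of Ornstein--Uhlenbeck type processes, \emph{Theory Probab. Appl.} 45 (2001), 175--194.

\bibitem{BB} O.~E. Barndorff-Nielsen and A. Basse-O'Connor, Quasi Ornstein--Uhlenbeck processes, \emph{Bernoulli} 17 (2011), 916--941.

\bibitem{BBV} O.~E. Barndorff-Nielsen, F.~E. Benth and A.~E.~D. Veraart, \emph{Ambit Stochastics}, Springer, 2018.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1989.

\bibitem{GK} D. Grahovac and P. Kevei, Almost sure growth of integrated supOU processes, arXiv:2402.01196.

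\bibitem{GKM} D. Grahovac, P. Kevei and D. Mihal\v{c}i\'c, Marcinkiewicz--Zygmund-type SLLN for mixed moving average processes, arXiv:2601.14748.

\bibitem{GLST} D. Grahovac, N.~N. Leonenko, A. Sikorskii and M.~S. Taqqu, The unusual properties of aggregated superpositions of Ornstein--Uhlenbeck type processes, arXiv:1708.02178.

\bibitem{GLT19} D. Grahovac, N.~N. Leonenko and M.~S. Taqqu, Limit theorems, scaling of moments and intermittency for integrated finite variance supOU processes, arXiv:1711.09623.

\bibitem{GLT20} D. Grahovac, N.~N. Leonenko and M.~S. Taqqu, The multifaceted behavior of integrated supOU processes: the infinite variance case, arXiv:1806.09811.

\bibitem{GLT21} D. Grahovac, N.~N. Leonenko and M.~S. Taqqu, Intermittency and infinite variance: the case of integrated supOU processes, arXiv:1904.00100.

\bibitem{GLT22} D. Grahovac, N.~N. Leonenko and M.~S. Taqqu, Intermittency and multiscaling in limit theorems, arXiv:2104.06006.

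\bibitem{GM} D. Grahovac and M. Miki\'c, Limit theorems for integrated mixed moving average processes, arXiv:2612.07117.

\bibitem{KW} S. Kwapie\'n and W.~A. Woyczy\'nski, \emph{Random Series and Stochastic Integrals: Single and Multiple}, Birkh\"auser, 1992.

\bibitem{La} R. Lata{\l}a, Estimation of moments of sums of independent real random variables, \emph{Ann. Probab.} 25 (1997), 1502--1513.

\bibitem{MR} M.~B. Marcus and J. Rosi\'nski, $L^1$-norm of infinitely divisible random vectors and certain stochastic integrals, \emph{Electron. Commun. Probab.} 6 (2001), 15--29.

\bibitem{RR} B.~S. Rajput and J. Rosi\'nski, Spectral representations of infinitely divisible processes, \emph{Probab. Theory Related Fields} 82 (1989), 451--487.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
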